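\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\DS}{\lambda}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\begin{document}

\title{Long Davenport-Schinzel Sequences\\ via Random Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\DS(s,n)$ be the greatest length of a sequence on $n$ symbols in which
adjacent terms differ and no two symbols form an alternation of length $s+2$.
Counting adjacent pairs gives $\DS(s,n)=O(n^2s)$. Wellman and Pettie proved that
$\DS(s,n)=\Omega(n^2s/(t-1)!)$ when $s=\Omega(n^{1/t}(t-1)!)$, by combining the
sequences of Roselle and Stanton with Zarankiewicz matrices over finite fields.

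We give a short proof of their theorem that uses neither ingredient. We bisect
two alphabets at random, recurse on the four pairs of halves, and bound one
expectation by induction. The same argument removes the factor $(t-1)!$ and shows
that $\DS(s,n)=\Theta(n^2s)$ for every $s\ge 12\log^3 n$.
\end{abstract}

\section{Introduction}

Davenport and Schinzel~\cite{DS65} asked how long a sequence can be if no two of
its symbols alternate many times. For distinct symbols $x,y$, let $\alt_{xy}(S)$
be the length of the longest subsequence of $S$ of the form $xyxy\cdots$ or
$yxyx\cdots$. A sequence $S$ is a \emph{Davenport-Schinzel (DS) sequence of order
$s$} if adjacent terms are always different and $\alt_{xy}(S)\le s+1$ for all
$x\ne y$. We write $\DS(s,n)$ for the greatest length of such a sequence on at
most $n$ symbols. Throughout, $s\ge1$ and $n\ge2$ are integers and logarithms are
to base 2.

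\subsection{Sequences of Fixed Order}

For constant $s$ the function $\DS(s,n)$ is almost linear: it is at most
$n\cdot2^{\alpha(n)^{O(1)}}$, where $\alpha$ is the inverse-Ackermann function.
Sharp estimates are due to Hart and Sharir~\cite{HS86}, Agarwal, Sharir, and
Shor~\cite{ASS89}, Nivasch~\cite{Nivasch10}, and Pettie~\cite{Pettie15}.
Klazar~\cite{Klazar02} surveys the earlier part of this history. Our concern is
with orders that grow with $n$.

\subsection{Sequences of Large Order}

Erase from $S$ everything but $x$ and $y$, and call each place where the remaining
sequence changes letter an \emph{$xy$-switch}. If $x$ or $y$ occurs, there are
$\alt_{xy}(S)-1$ switches. In a DS sequence of order $s$, every two adjacent terms
form a switch, and each pair of symbols has at most $s$ switches. This proves the
classical bound (see~\cite{Klazar02})
\begin{equation}\label{eqn:ub}
\DS(s,n)\le\binom n2 s+1.
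\end{equation}
Roselle and Stanton~\cite{RS71} matched it up to a constant factor for
$s=\Omega(n)$. The main theorem of Wellman and Pettie reaches much smaller orders.

\begin{theorem}[{\cite[Theorem 4.1]{WP18}}]\label{thm:WP}
Let $t$ be a positive integer and suppose that $s=\Omega(n^{1/t}(t-1)!)$. Then
$\DS(s,n)=\Omega(n^2s/(t-1)!)$ and $\DS(s,n)=O(n^2s)$.
\end{theorem}

Their proof has three layers. The base is the recursive construction of Roselle
and Stanton. Next, polynomials over a field of order $q$ give a dense
$q^2\times q^t$ 0-1 matrix with no $t\times2$ all-1 submatrix. Finally, a
recursion on $t$ places a copy of the previous sequence on each row of this matrix.

Geneson~\cite{Geneson18} replaced the base by a direct construction, which lists
the pairs of symbols lexicographically and repeats each pair many times. He
extended Theorem~\ref{thm:WP} to sparse sequences, keeping the other two layers.
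More recently~\cite{Geneson26}, he used the case $t=2$ of the Wellman-Pettie
construction to show that $\DS(s,n)\sim\binom n2s$ when $s/\sqrt n\to\infty$.

\subsection{Summary of Results}

We replace all three layers by one recursion, which involves no algebra, no prime
powers, and no parameter $t$. It gives the following bounds.
\begin{itemize}
\item If $n\ge4$ and $s\ge12\log^3n$, then $\DS(s,n)\ge n^2s/32$. This implies
Theorem~\ref{thm:WP} without the loss of $(t-1)!$, uniformly in $t$.
\item For all $s$ and $n$, $\DS(s,n)\ge\binom n2(s-O(\log^3n))$. Hence the
asymptotic formula of~\cite{Geneson26} holds as soon as $s/\log^3n\to\infty$.
\end{itemize}

Several ideas are borrowed. Building a sequence from blocks $abab\cdots ab$ goes
back to~\cite{RS71} and is explicit in~\cite{Geneson18}. Concatenating recursive
copies on overlapping subalphabets, and adding up their contributions to an
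alternation, is the framework of~\cite{WP18}. Visiting the four quadrants of a
grid recursively is Morton's Z-order~\cite{Morton66}, and our estimate is the usual
generating function calculation for a branching process~\cite{Harris63}. The new
step is to choose the quadrants afresh, at random, in every recursive call. No
result from these papers is assumed.

\subsection{Outline}

Section~\ref{sect:construction} gives the construction and its analysis, and
Section~\ref{sect:large} substitutes parameters to obtain Theorem~\ref{thm:WP}.
That completes the proof. Section~\ref{sect:further} derives the leading constant
and a bound for smaller orders, and Section~\ref{sect:conclusion} lists some open
problems.

\section{A Construction by Random Bisection}\label{sect:construction}

Fix an integer $m\ge1$. For disjoint alphabets $A$ and $B$ of size $2^k$ each,
called the two \emph{sides}, we define a random sequence $S(A,B)$. For $k=0$ it is
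the \emph{block}
\[
S(\{a\},\{b\})=(ab)^m=abab\cdots ab.
\]
For $k\ge1$, split $A$ into equal halves $A_0,A_1$ and $B$ into equal halves
$B_0,B_1$, uniformly at random, and let
\begin{equation}\label{eqn:rec}
S(A,B)=S(A_0,B_0)\cdot S(A_0,B_1)\cdot S(A_1,B_0)\cdot S(A_1,B_1),
\end{equation}
where the four \emph{parts} are generated with fresh, independent randomness.

Thus $S(A,B)$ consists of one block for each pair in $A\times B$, and its length is
$2m\cdot4^k$. Its terms come alternately from $A$ and $B$, so adjacent terms
differ.

It remains to bound alternations. Two symbols on the same side either are
separated by the split, or stay together in two of the four parts. They stay
together less than half of the time, so the expected number of calls containing
both does not grow from one level to the next. The lemma makes this quantitative.

\begin{lemma}\label{lem:main}
Let $|A|=|B|=2^d$ with $d\ge1$. Some outcome $S$ of $S(A,B)$ satisfies
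\[
\alt_{xy}(S)\le
\begin{cases}
2m+2d & \text{for all $x,y$ on opposite sides,}\\
12d^3 & \text{for all $x\ne y$ on the same side.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The value of $\alt_{xy}$ on a concatenation is at most the sum of its values on
the parts. A part containing just one of $x,y$ contributes 1, and a part containing
neither contributes 0.

\emph{Opposite sides.} One part of~\eqref{eqn:rec} contains both symbols, two
contain just one, and one contains neither. Each of the $d$ levels therefore adds
at most 2 to the initial value $2m$, in every outcome.

\emph{Same side.} Let $X_k$ denote $\alt_{xy}$ in the construction with sides of
size $2^k$. There are two cases.
\begin{itemize}
\item The split separates $x$ from $y$. Then every part contains just one of them,
so $X_k\le4$.
\item It keeps them together, which has probability
$(2^{k-1}-1)/(2^k-1)<1/2$. Then two parts contain both symbols and two contain
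neither. Given the splits, $X_k$ is at most the sum of two independent copies of
$X_{k-1}$.
\end{itemize}
Put $\epsilon=1/d^2$ and $z=(1+\epsilon)^{1/4}$. We claim that
\begin{equation}\label{eqn:moment}
\E\, z^{X_k}\le1+k\epsilon\qquad\text{for }1\le k\le d.
\end{equation}
For $k=1$ only the first case occurs, and $z^4=1+\epsilon$.
Suppose~\eqref{eqn:moment} holds for some $k<d$. The conditional expectation of
$z^{X_{k+1}}$ is at most $1+\epsilon$ in the first case and at most
$(1+k\epsilon)^2$ in the second. The second bound is the larger one and applies
with probability less than $1/2$. Since $k^2\epsilon\le1$,
\[
\E\, z^{X_{k+1}}\le\frac{(1+\epsilon)+(1+k\epsilon)^2}{2}
=1+k\epsilon+\frac{\epsilon+k^2\epsilon^2}{2}\le1+(k+1)\epsilon.
\]
This proves~\eqref{eqn:moment}, and in particular $\E\, z^{X_d}\le2$.

There are fewer than $4^d$ same-side pairs, so in some outcome $S$ the sum of
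$z^{\alt_{xy}(S)}$ over these pairs is less than $2^{2d+1}$. As
$z^{4d^2}=(1+1/d^2)^{d^2}\ge2$, each such pair has
$\alt_{xy}(S)<4d^2(2d+1)\le12d^3$.
\end{proof}

\section{Sequences of Polylogarithmic and Polynomial Order}\label{sect:large}

The same-side bound does not depend on $m$, so we can spend almost all of the
permitted alternations inside the blocks.

\begin{theorem}\label{thm:polylog}
If $n\ge4$ and $s\ge12\log^3n$, then $\DS(s,n)\ge n^2s/32$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:main} with $d=\floor{\log n}-1$ and $m=\ceil{s/2}-d$. Since
$s\ge12d^3\ge4d$, we have $2m\ge s/2$. The sequence uses $2^{d+1}\le n$ symbols,
and it has order $s$ because $2m+2d\le s+1$ and $12d^3\le s$. Its length is
$2m\cdot4^d\ge(s/2)(n/4)^2$.
\end{proof}

Theorem~\ref{thm:WP} follows in a stronger form, in which $t$ may vary freely
with $n$.

\begin{theorem}\label{thm:large}
For every $c>0$ there is a $c'>0$ such that, for all integers $t\ge1$, $n\ge2$, and
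$s\ge c\,n^{1/t}(t-1)!$,
\[
c'n^2s\le\DS(s,n)\le n^2s.
\]
\end{theorem}

\begin{proof}
The upper bound follows from~\eqref{eqn:ub}. By $(t-1)!\ge2^{t-2}$ and the AM-GM
inequality,
\[
s\ge c\,2^{(\log n)/t+t-2}\ge c\,2^{2\sqrt{\log n}-2}.
\]
The right side exceeds $12\log^3n$ for all $n\ge n_0$, where $n_0\ge4$ depends only
on $c$. For these $n$ use Theorem~\ref{thm:polylog}. For $n<n_0$, an alternation of
two symbols gives $\DS(s,n)\ge s+1\ge n^2s/n_0^2$.
\end{proof}

\section{The Leading Constant and Smaller Orders}\label{sect:further}

So far only symbols on opposite sides have shared a block. Identifying the two
sides lets every pair share one, and recovers the constant in~\eqref{eqn:ub}.

\begin{theorem}
For all $s$ and $n$, $\DS(s,n)\ge\binom n2\left(s-33\ceil{\log n}^3\right)$.
\end{theorem}

\begin{proof}
Let $d=\ceil{\log n}$ and $m=\floor{s/4}-7d^3$. If $m\le0$, then $s\le28d^3+3$ and
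there is nothing to prove. Otherwise take $S$ from Lemma~\ref{lem:main}, on sides
$\{a_1,\ldots,a_{2^d}\}$ and $\{b_1,\ldots,b_{2^d}\}$. Keep the $n(n-1)$ blocks
$(a_ib_j)^m$ with $i,j\le n$ and $i\ne j$, and rename both $a_i$ and $b_i$ as $i$.
Equal adjacent terms can occur only where blocks meet, so deleting at most one term
per block removes them. The resulting sequence $T$ has length at least
\[
n(n-1)(2m-1)=\binom n2(4m-2)\ge\binom n2(s-28d^3-5)\ge\binom n2(s-33d^3).
\]
Consider an alternation of $i$ and $j$ in $T$, and trace its terms back to $S$.
Each step from one term to the next spans an $xy$-switch of $S$ for some
$x\in\{a_i,b_i\}$ and $y\in\{a_j,b_j\}$, and different steps span different
switches. Two of these four pairs $\{x,y\}$ lie on opposite sides and two lie
within a side. The number of steps is therefore at most
$2(2m+2d)+24d^3\le4m+28d^3\le s$, so $T$ has order $s$.
\end{proof}

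Below the range of Theorem~\ref{thm:polylog} we can use disjoint copies of a
shorter sequence.

\begin{theorem}\label{thm:medium}
If $n\ge4$ and $s\ge96$, then
$\DS(s,n)=\Omega\bigl(ns\cdot\min\{n,\,2^{(s/12)^{1/3}}\}\bigr)$.
\end{theorem}

\begin{proof}
Let $N=\min\{n,2^{\floor{(s/12)^{1/3}}}\}$, so that $N\ge4$ and $s\ge12\log^3N$.
Concatenate $\floor{n/N}\ge n/(2N)$ copies of the sequence that
Theorem~\ref{thm:polylog} gives for $N$ symbols, on disjoint alphabets. The result
has order $s$ and length at least $nNs/64$.
\end{proof}

At $s=\ceil{\log n}$ this gives $\DS(s,n)/n\ge2^{\Omega((\log n)^{1/3})}$, where
the bound in~\cite{WP18} is $2^{\Omega((\log\log n)^2)}$. For $s$ near
$\log\log n$, the separate constructions of~\cite{WP18} for small and medium
orders remain stronger than Theorem~\ref{thm:medium}.

\section{Conclusion and Open Problems}\label{sect:conclusion}

Random bisection shows that the counting bound~\eqref{eqn:ub} has the right order
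of magnitude once $s\ge12\log^3n$, and the right leading constant once
$s/\log^3n\to\infty$. We close with two questions.

\begin{itemize}
\item Wellman and Pettie~\cite{WP18} raised the possibility that
$\DS(s,n)=\Theta(n^2s)$ for all $s\ge\log n$. What happens between $\log n$ and
$\log^3n$? In our proof, a factor $d^2$ comes from the choice of $\epsilon$ and a
factor $d$ from the number of pairs.

\item The sequences of~\cite{WP18} are explicit, whereas ours are obtained by
averaging. Is there a simple explicit choice of bisections for which all same-side
alternations have length $d^{O(1)}$?
\end{itemize}

\end{document}
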